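# Thick, lucky or expensive? A short proof of 'no free lunch' in dynamic markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit a two-sided market in which clients and providers arrive at random, and a planner would like *a*) to keep waiting times short and *b*) to keep matching costs low. The 'no free lunch' theorem of Mertikopoulos, Nax and Pradelski says that no clearing schedule is within a constant factor of the benchmark on both counts. We prove it by counting. Every match is made in a thick market, uses a lucky draw, or is expensive. A schedule that was both quick and cheap would make too few matches of each kind to keep up with arrivals. The argument needs no regularity of the schedule, and it also gives a quantitative form of the trade-off.

## 1. Introduction

Dispatch platforms, placement offices and exchanges must all decide how long to let participants accumulate before pairing them. A larger pool offers better pairs, but everyone in it is waiting. The operator therefore has two aims:

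1. To be *quick*, leaving few agents unmatched.
2. To be *cheap*, forming pairs of low cost.

*Can one schedule come within a constant factor of the benchmark for both?* Mertikopoulos, Nax and Pradelski (2020, Theorem 2), henceforth MNP, answer in the negative. This paper gives a short, elementary proof of their theorem.

For intuition, picture a dispatcher who has been operating for time $T$. The random imbalance between the two sides leaves about $\sqrt T$ agents waiting, and a quick dispatcher cannot keep many more on average. Such a pool contains at most about $T$ candidate pairs, so its best pair should cost at least about $1/T$. These costs add up like the harmonic series. A proof must also handle irregular schedules, such as those that save their matches for moments when the pool is unusually large.

**Related work.** A first line of research asks when it pays to thicken a market. Akbarpour et al. (2020) study this under random compatibility, and Blanchet et al. (2022) under random match utilities. A second line measures the sum of delay and matching cost against an offline optimum. It includes Emek et al. (2016) and, for costs that depend on queue lengths, Liu et al. (2026).

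The closest work is MNP, to whom the model, the theorem and the critical square-root scale are due. Their proof describes a schedule by a threshold function from a class of Hardy, in which any two growth rates are comparable. They compare it with the square-root threshold, whose cost they estimate separately using stopping times, Stirling's formula and Jensen's inequality. They then bound waiting times through an auxiliary arrival process and a Wiener approximation. We know of no other proof. Statement numbers and comparisons refer to the arXiv text; of the 2024 journal version we have consulted only the abstract.

Our method is related to the lower bounds of Anderson et al. (2017) and Ashlagi et al. (2019) for exchange markets. Those bounds rest on the observation that short waiting times force a small pool, in which a newcomer finds few potential partners. We use the same link between waiting and encounters.

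**Contributions of the paper.** We replace the comparison with a critical schedule by three first-moment bounds that hold for every schedule. The main step is a double count: the pool sizes seen by the successive matches sum, in expectation, to at most the total waiting time. No growth classification, hitting-time estimate or limit theorem for random walks is needed.

The proof covers all the schedules of MNP. It also covers schedules that are randomized, depend on history, or clear many couples at once. As in MNP, a classical fact about static random assignment is used to bound the benchmark cost. A crude version suffices, and we reproduce its short proof in the appendix.

**Paper outline.** Section 2 sets up the market, and Section 3 proves the theorem. Sections 4 and 5 reuse the count to obtain a rate and to treat more general costs. Section 6 concludes.

## 2. The model

We recall the dynamic clearing game of MNP.

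**The dynamic clearing game.** Agents arrive according to a Poisson process of rate $1$, and a fair coin makes each one a client or a provider. Equivalently, the numbers $N_{\mathcal C}(\tau)$ and $N_{\mathcal P}(\tau)$ of clients and providers who have arrived by time $\tau$ are independent Poisson processes of rate $1/2$.

Pairing the $i$-th client with the $j$-th provider has an exponentially distributed cost of rate $\lambda_{ij}\in[\underline\lambda,\overline\lambda]$, where $0<\underline\lambda\le\overline\lambda<\infty$. The description of these costs in MNP can be read in two ways, and we treat both:

- *Redrawn costs.* At each matching event, every client–provider pair present receives a fresh independent draw. This is the convention behind MNP's cost formulas.
- *Fixed costs.* Each pair receives a single draw, independent of the other draws and of the arrivals.

**The social planner.** A *clearing schedule* decides when to hold matching events and whom to match at each. An event matches one or more disjoint couples, who then leave. Decisions may use the entire past and independent randomization, but cannot anticipate future arrivals. With redrawn costs, an event is triggered before its draws are seen. This holds in MNP, where timing depends only on head counts.

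Let $A(\tau)$ be the number of couples matched by time $\tau$. The market then holds $M_{\mathcal C}=N_{\mathcal C}-A$ clients and $M_{\mathcal P}=N_{\mathcal P}-A$ providers, for a total of $R=M_{\mathcal C}+M_{\mathcal P}$ agents.

Number the matches chronologically, breaking ties arbitrarily, and let $w_k$ be the cost of the $k$-th. If that match never occurs, set $w_k=0$, which only favors the planner. The expected matching cost and expected waiting time are

$$
\operatorname{cost}(n)=\sum_{k=1}^n\mathbb E[w_k],
\qquad
\operatorname{wait}(T)=\mathbb E\left[\int_0^T R(\tau)\,d\tau\right].
$$

## 3. The trade-off between waiting and matching

We first bound the two benchmarks, and then show that they cannot be approached together.

**Single-minded social planners.** To form $n$ couples, the *patient* schedule waits until both sides have at least $n$ agents and takes a cheapest matching of size $n$. The *greedy* schedule matches whenever both sides are nonempty. We need only upper bounds on their performance.

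**Proposition 1.** *For all $n\ge1$ and $T>0$,*

$$
\operatorname{cost}_{\mathtt{patient}}(n)\le 2/\underline\lambda
\qquad\text{and}\qquad
\operatorname{wait}_{\mathtt{greedy}}(T)\le T^{3/2}.
$$

*Proof. Part 1: Matching cost.* In an $n\times n$ array of independent rate-one exponentials, the cheapest perfect matching has expected cost at most $2$ (Dyer et al., 1986; see Appendix A). Each of our costs is a rate-one exponential divided by $\lambda_{ij}\ge\underline\lambda$. Applying the bound to the first $n$ clients and the first $n$ providers gives the claim.

*Part 2: Waiting time.* Under the greedy schedule, $R(\tau)=|N_{\mathcal C}(\tau)-N_{\mathcal P}(\tau)|$. The difference has mean $0$ and variance $\tau$, so $\mathbb E[R(\tau)]\le\sqrt\tau$. Integrate over $[0,T]$. ∎

**Multi-objective social planners.** The *expected matching ratio* and *expected waiting ratio* of a schedule are

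$$
\alpha(n)=\frac{\operatorname{cost}(n)}{\operatorname{cost}_{\mathtt{patient}}(n)},
\qquad
\beta(T)=\frac{\operatorname{wait}(T)}{\operatorname{wait}_{\mathtt{greedy}}(T)}.
$$

A ratio is called *finite* if its limit superior at infinity is finite.

**Theorem 2** ('No free lunch'). *Whether costs are redrawn or fixed, every clearing schedule satisfies*

$$
\limsup_{n\to\infty}\alpha(n)=\infty
\qquad\text{or}\qquad
\limsup_{T\to\infty}\beta(T)=\infty .
$$

*Proof.* Suppose that both ratios are finite. By Proposition 1, there is a constant $B$ such that

$$
\sum_{k\ge1}\mathbb E[w_k]<\infty
\qquad\text{and}\qquad
\operatorname{wait}(T)\le BT^{3/2}\ \text{ for all large }T. \tag{1}
$$

For $\tau\le T$ we have $\mathbb E[R(\tau)]\ge\tau-2\,\mathbb E[A(T)]$. Integrating over $[0,T]$ shows that many matches must be made:

$$
\mathbb E[A(T)]\ \ge\ \frac T4-\frac{\operatorname{wait}(T)}{2T}. \tag{2}
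$$

Fix $K\ge1$ and $\varepsilon>0$. Let $R_k$ be the number of agents present at the start of the event that makes match $k$. Call a match $k\le A(T)$

- *thick* if $R_k>K\sqrt T$;
- *lucky* if $R_k\le K\sqrt T$ and $w_k\le\varepsilon/T$;
- *expensive* if $w_k>\varepsilon/T$.

Every match made by time $T$ is of at least one kind. We count each kind in turn.

*Part 1: Thick matches.* Say that each arriving agent *meets* everyone then waiting on the opposite side, and let $D$ be the number of meetings by time $T$. Each side arrives at rate $1/2$, independently of the past, so meetings accrue at expected rate $M_{\mathcal P}/2+M_{\mathcal C}/2=R/2$. Hence $\mathbb E[D]=\operatorname{wait}(T)/2$. (This is the compensation formula for Poisson processes; see Brémaud, 1981.)

The client of match $k$ has met every provider present at that event, and the provider has met every client present. Their two meeting counts therefore sum to at least $R_k$. No agent is matched twice and each meeting involves two agents, so $\sum_{k\le A(T)}R_k\le2D$. Every thick match contributes more than $K\sqrt T$ to this sum, whence

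$$
\mathbb E[\#\text{thick}]\ \le\ \frac{\operatorname{wait}(T)}{K\sqrt T}. \tag{3}
$$

*Part 2: Lucky matches.* A draw is at most $\varepsilon/T$ with probability at most $\overline\lambda\varepsilon/T$, and distinct matches use distinct draws.

With redrawn costs, an event with at most $K\sqrt T$ agents produces at most $K^2T$ draws. Conditionally on everything preceding those draws, it thus yields at most $\overline\lambda\varepsilon K^2$ lucky matches in expectation. The expected number of events by time $T$ is at most $\mathbb E[A(T)]\le T$.

With fixed costs, only $N_{\mathcal C}(T)N_{\mathcal P}(T)$ draws are available by time $T$. This number has mean $T^2/4$ and is independent of the values drawn.

In both cases,

$$
\mathbb E[\#\text{lucky}]\ \le\ \overline\lambda\varepsilon K^2\,T. \tag{4}
$$

*Part 3: Expensive matches.* By Markov's inequality,

$$
\frac{\mathbb E[\#\text{expensive}]}{T}
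\ \le\ \frac1T\sum_{k\ge1}\mathbb P\left(w_k>\frac\varepsilon T\right)
\ \le\ \sum_{k\ge1}\min\left\{\frac1T,\frac{\mathbb E[w_k]}{\varepsilon}\right\}. \tag{5}
$$

By (1) and dominated convergence, the right-hand side tends to $0$ as $T\to\infty$.

Now compare the three counts with (2), divide by $T$, and let $T\to\infty$. We obtain

$$
\frac14\ \le\ \frac BK+\overline\lambda\varepsilon K^2 .
$$

Letting $\varepsilon\to0$ and then $K\to\infty$ gives a contradiction. ∎

## 4. A balanced social planner

A planner who accepts some extra waiting will want to know how much cost it can save. Inequalities (2)–(4) were derived without assumption (1), so they hold for every schedule. Keeping track of constants gives a rate.

**Theorem 3.** *Let $n\ge1$ and $B\ge1$. If a schedule has $\beta(T)\le B$ for all $T\in[1,n]$, then*

$$
\alpha(n)\ \ge\ \frac{\underline\lambda}{2^{17}\,\overline\lambda\,B^2}\,\log\frac{n}{256B^2}.
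$$

*In particular, every schedule satisfies*

$$
\max\Big\{\alpha(n),\ \sup_{1\le T\le n}\beta(T)\Big\}=\Omega\big((\log n)^{1/3}\big).
$$

*Proof.* Take $K=16B$ and $\varepsilon=1/(16\overline\lambda K^2)$. We may assume $n>K^2$, since otherwise the first bound is trivial.

Let $K^2\le T\le n$. Proposition 1 gives $\operatorname{wait}(T)\le BT^{3/2}$, so the bounds (3) and (4) are each at most $T/16$. The number of matches made by time $T$ with index above $n$ is at most $\frac12|N_{\mathcal C}(T)+N_{\mathcal P}(T)-T|$, whose mean is at most $\sqrt T/2$. Subtracting these three counts from (2) gives

$$
\sum_{k\le n}\mathbb P\left(w_k>\frac\varepsilon T\right)
\ \ge\ \frac T8-\frac{B+1}{2}\sqrt T\ \ge\ \frac T{16}.
$$

Substituting $\theta=\varepsilon/T$ in $\mathbb E[w_k]=\int_0^\infty\mathbb P(w_k>\theta)\,d\theta$, we get

$$
\operatorname{cost}(n)\ \ge\ \int_{K^2}^n\frac T{16}\cdot\frac{\varepsilon}{T^2}\,dT
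=\frac{\varepsilon}{16}\log\frac n{K^2}.
$$

Dividing by $2/\underline\lambda$ proves the first claim. For the second, either the supremum exceeds $(\log n)^{1/3}$, or, for large $n$, the first claim applies with $B=(\log n)^{1/3}$. ∎

The orders $\log n$ (for bounded $B$) and $(\log n)^{1/3}$ are those that MNP report for their critical and balanced schedules in their Theorems 3 and 5.

## 5. Generalization

MNP also study a reduced-form model, in which a match has expected cost $g(M_{\mathcal C},M_{\mathcal P})$ for a positive function $g$ that is non-increasing in each argument. Only expectations matter, so we may take $w_k$ to be the value of $g$ at the start of the corresponding event. The count is then shorter still.

**Theorem 4.** *Suppose that $g(x,x)\ge c/x^2$ for some $c>0$ and all large $x$. Then every schedule with a finite expected waiting ratio has $\operatorname{cost}(n)\to\infty$.*

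*Proof.* Otherwise (1) holds. Fix $K\ge1$ and $0<\varepsilon<c/K^2$. For large $T$, a match that is not thick costs at least

$$
g(K\sqrt T,K\sqrt T)\ \ge\ \frac{c}{K^2T}\ >\ \frac\varepsilon T,
$$

so no match is lucky. Inequalities (2), (3) and (5) do not use the cost distribution. They give $1/4\le B/K$, which fails for large $K$. ∎

This contains the no-free-lunch assertion of MNP's Theorem 6(i), where $g(x,x)=\Theta(x^{-\delta})$ with $1<\delta\le2$ and the patient cost is bounded.

## 6. Discussion

The quick-or-cheap dilemma comes from a shortage of draws. By time $T$, a quick schedule must make of order $T$ matches, and it selects most of them from only $O(T^2)$ draws. Too few of these draws fall below $\varepsilon/T$ for the total cost to stay bounded.

Apart from the benchmark, the exponential law entered only through the bound $\mathbb P(w\le x)\le\overline\lambda x$. Quick schedules therefore have unbounded total cost for any independent nonnegative draws with uniformly bounded densities. Our results are lower bounds, and we have not revisited MNP's upper bounds for particular threshold schedules.

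## Appendix A. The assignment bound in Proposition 1

Let $X_{ij}$, $1\le i,j\le n$, be independent rate-one exponentials, and let $Z$ be the minimum cost of a perfect matching. The bound $\mathbb E[Z]\le2$ follows from the formula $\mathbb E[Z]=\sum_{k\le n}k^{-2}$ used by MNP (Linusson and Wästlund, 2004; Wästlund, 2009). To show that this deeper result is not needed, we reproduce the argument of Karp (1987) and Dyer et al. (1986).

*Proof.* Put $\eta=1/(2n)$. Minimize $\sum X_{ij}x_{ij}$ over nonnegative arrays $x$ whose row sums are all $1+\eta$ and whose column sums are $1,\dots,1,1+n\eta$. Almost surely, exactly one vertex of this polytope is optimal.

The support of any vertex is a forest. A set of rows and a set of columns have equal totals only if both are empty or both are complete, so this forest is a spanning tree $\mathcal T$.

Consider the array supported on $\mathcal T$ that solves the same equations with $\eta=0$. Each entry is the net supply of one side of the cut defined by its edge. It is therefore an integer within $n\eta=1/2$ of the original positive entry, and hence nonnegative. Thus $\mathcal T$ contains a perfect matching.

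Choose $u_i,v_j$ with $u_i+v_j=X_{ij}$ on $\mathcal T$. That matching then shows $Z\le\sum_iu_i+\sum_jv_j$. By complementary slackness, $\mathcal T$ is optimal exactly when $X_{ij}\ge u_i+v_j$ for all $(n-1)^2$ pairs outside $\mathcal T$.

Given the optimal tree and its costs, the other $X_{ij}$ are therefore independent exponentials conditioned on these inequalities. By memorylessness, each excess $X_{ij}-u_i-v_j$ has conditional mean at least $1$. Hence

$$
(n-1)^2\ \le\ \mathbb E\Big[\sum_{i,j}(X_{ij}-u_i-v_j)\Big]\ \le\ n^2-n\,\mathbb E[Z],
$$

so $\mathbb E[Z]\le2-1/n$. ∎
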